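\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Ot}{\widetilde{\Omega}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[A short proof of the wavelet set construction]
{A short proof of the wavelet set construction for local fields and related groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{wavelet set, locally compact abelian group, $p$-adic field}
\subjclass[2020]{Primary: 42C40; Secondary: 43A70}

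\begin{abstract}
Let $G$ be a locally compact abelian group having a compact open subgroup and an expansive automorphism. J.~J.~Benedetto and R.~L.~Benedetto introduced an iterative algorithm on the dual group $\Gh$, and proved that the sets it produces generate wavelet orthonormal bases for $L^2(G)$. A short proof of this theorem is given, under the original hypotheses. It rests on an exact description of the output: form the union of all the iterates, and retain the last point of this union on each dilation orbit. The characterization of wavelet sets by tiling and congruence is also proved in full, from a single periodization formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A wavelet set in $\R^d$ is a set whose characteristic function is the Fourier transform of an orthonormal wavelet. These are the sets that tile both by translations and by dilations; see \cite{DLS97} (1997) and \cite{DL98} (1998), as well as \cite{Wan02} (2002) and \cite{May17} (2017) for more general translations and groups. They can be constructed by iteration, e.g., \cite{BL99} (1999), \cite{BL01} (2001), \cite{BS06} (2006); from generalized scaling sets, e.g., \cite{BMM99} (1999), \cite{BRS01} (2001); or by the Schr\"oder--Bernstein method, e.g., \cite{Ion03} (2003), \cite{BS21} (2021).

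The field $\Q_p$ has no lattice by which to translate. J.~J.~Benedetto and R.~L.~Benedetto \cite{BB04} (2004) defined substitutes for translations on every locally compact abelian group (LCAG) with a compact open subgroup, and they carried the iterative construction over to that setting. Examples and an exposition are in \cite{Ben04} (2004) and \cite{BB11} (2011). For wavelet sets on Vilenkin groups, which do have lattices, see \cite{MSS20} (2020) and \cite{LZ24} (2024).

\subsection{Results}

The main theorem of \cite{BB04}, numbered 4.2 in the arXiv version, asserts that the algorithm always produces a wavelet collection of sets. We prove it as Theorem~\ref{thm:main}. The definitions and the algorithm come from \cite{BB04}, but no result of that paper is assumed.

The original proof, which is the only earlier one known to us, treats the dilation tiling in pieces. Disjointness of different dilates, disjointness of different generators, and covering each have their own case analysis, and covering needs an auxiliary lemma as well. We replace the tracking of points through these cases by one identity. If $B$ is the dilation on $\Gh$ and $S$ is the union of all the iterates of the algorithm, then the output sets partition
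\begin{equation}\label{eq:intro}
S\setminus\bigcup_{n\ge1}B^{-n}S .
\end{equation}
This can be read off from the definition of the algorithm. The set \eqref{eq:intro} consists of the last point of $S$ on each $B$-orbit, so its dilates are disjoint and cover almost everything. Selecting last points is a standard way to make a dilation tile, and it is closely related to the scaling sets of \cite{BMM99,BRS01}. Our contribution is the observation that the algorithm makes exactly this selection from the union of its own iterates. Neither the Schr\"oder--Bernstein theorem nor a convergence estimate is needed.

To pass from tilings to bases we need the characterization \cite[Theorem~3.5]{BB04}, which we prove in both directions as Theorem~\ref{thm:ONB}. Here we claim no new idea: the Euclidean argument, one orthogonal summand at a time, as in \cite{DL98,Wan02,May17}, applies to the new translations and removes the long Parseval computation of \cite{BB04}. Section~\ref{sec:ex} shows how \eqref{eq:intro} is used in examples.

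\subsection{Prerequisites and notation}

Throughout, $G$ is a LCAG, $H\subseteq G$ is a compact open subgroup, and $(x,\gamma)$ is the pairing of $G$ with $\Gh$. We write $K=H^\perp$ for the annihilator of $H$, a compact open subgroup of $\Gh$, and $[s]$ for the coset $s+H$. The Haar measures $\mu$ on $G$ and $\nu$ on $\Gh$ satisfy $\mu(H)=\nu(K)=1$. We use the following textbook facts; see \cite{HR63} and \cite{Rud62}.
\begin{itemize}
\item[(F1)] The Fourier transform $\hat f(\gamma)=\int_G f(x)\overline{(x,\gamma)}\,d\mu(x)$ extends to a unitary map of $L^2(G)$ onto $L^2(\Gh)$.
\item[(F2)] The map $L\mapsto L^\perp$ is an inclusion-reversing bijection between the closed subgroups of $G$ and those of $\Gh$, with $L^{\perp\perp}=L$.
\item[(F3)] The characters of $K$ are the functions $(s,\cdot)$, one for each $[s]\in G/H$. They are orthonormal, and an element of $L^1(K)$ is determined by its Fourier coefficients.
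\item[(F4)] Each $A$ in the group $\Aut G$ of topological automorphisms has an adjoint $A^*\in\Aut\Gh$, given by $(Ax,\gamma)=(x,A^*\gamma)$. There is a number $|A|>0$ such that $A$ and $A^*$ both multiply Haar measure by $|A|$.
\end{itemize}

Haar measure is outer regular. Thus a set of finite measure in $\Gh$ lies in an open set of finite measure, and so it meets only countably many cosets of $K$. We regard $L^2(\Omega)$ as the subspace of $L^2(\Gh)$ of functions vanishing off $\Omega$.

\section{Operators on groups with compact open subgroups}

\subsection{Translations}

Fix a set $\calD\subseteq\Gh$ of coset representatives for $\Gh/K$. Each $\gamma\in\Gh$ can be written in exactly one way as
$$\gamma=\theta(\gamma)+\eta(\gamma),\qquad \theta(\gamma)\in\calD,\quad\eta(\gamma)\in K .$$

\begin{definition}
For $[s]\in G/H$, put $w_{[s]}(\gamma)=\overline{(s,\eta(\gamma))}$. The \emph{translation} $\tau_{[s]}$ on $L^2(G)$ is given by $\widehat{\tau_{[s]}f}=w_{[s]}\hat f$.
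\end{definition}

For $g\in L^1(\Gh)$, define the \emph{periodization}
$$Pg(\beta)=\sum_{\sigma\in\calD}g(\beta+\sigma),\qquad\beta\in K .$$
In particular, $P\one_\Omega(\beta)$ counts the points $\gamma\in\Omega$ with $\eta(\gamma)=\beta$, and $P\one_K=1$. Since $g$ vanishes off countably many cosets of $K$, we may integrate one coset at a time. This shows that $P$ is a well defined map from $L^1(\Gh)$ to $L^1(K)$, and that
\begin{equation}\label{eq:per}
\forall\,[s]\in G/H,\qquad
\int_{\Gh}g\,\overline{w_{[s]}}\,d\nu=\int_K Pg(\beta)\,(s,\beta)\,d\nu(\beta).
\end{equation}

\begin{lemma}\label{lem:basis}
Let $\Omega\subseteq\Gh$ have finite measure. The family $\{w_{[s]}\one_\Omega:[s]\in G/H\}$ is orthonormal if and only if $P\one_\Omega=1$ a.e. When this holds, the family is an orthonormal basis (ONB) for $L^2(\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{eq:per},
$$\langle w_{[t]}\one_\Omega,w_{[s]}\one_\Omega\rangle=\int_K P\one_\Omega(\beta)\,(s-t,\beta)\,d\nu(\beta).$$
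Thus orthonormality means that $P\one_\Omega$ has the same Fourier coefficients as $1$, and (F3) gives the first assertion.

Suppose $P\one_\Omega=1$ a.e., and let $g\in L^2(\Omega)\subseteq L^1(\Gh)$ be orthogonal to the family. Then $Pg=0$ a.e., by \eqref{eq:per} and (F3). For almost every $\beta$, the sum $Pg(\beta)$ has at most one nonzero term. Hence $P|g|=|Pg|=0$ a.e., and $\|g\|_1=\int_KP|g|\,d\nu=0$.
\end{proof}

\subsection{Dilations and expansiveness}

\begin{definition}
Let $A\in\Aut G$. The \emph{dilation} $\delta_A$ on $L^2(G)$ is given by $\delta_Af(x)=|A|^{1/2}f(Ax)$. We call $A$ \emph{expansive} if $H\subsetneq AH$ and $\bigcap_{n\ge0}A^{-n}H=\{0\}$.
\end{definition}

A change of variables gives
\begin{equation}\label{eq:dil}
\widehat{\delta_Af}=U_A\hat f,\qquad\text{where}\quad U_AF=|A|^{-1/2}\,F\circ(A^*)^{-1}.
\end{equation}
The operator $U_A$ is unitary, and it maps $L^2(\Omega)$ onto $L^2(A^*\Omega)$.

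\begin{lemma}\label{lem:exp}
Let $A\in\Aut G$ be expansive, and let $B=A^*$. Then
$$K\subsetneq BK,\qquad \bigcup_{n\in\Z}B^nK=\Gh,\qquad \nu\Bigl(\,\bigcap_{n\in\Z}B^nK\Bigr)=0 .$$
\end{lemma}

\begin{proof}
We have $B^nK=(A^{-n}H)^\perp$. Since $A^{-1}H\subsetneq H$, (F2) gives $K\subsetneq BK$. The union is therefore an open, hence closed, subgroup. Its annihilator is $\bigcap_nA^{-n}H=\{0\}$, so it is $\Gh$. Finally, $BK$ contains at least two cosets of $K$, so $|A|=\nu(BK)\ge2$ and $\nu(B^{-n}K)=|A|^{-n}\to0$.
\end{proof}

\section{Wavelet sets}

\subsection{Wavelet collections and congruence}

\begin{definition}
Let $\calA\subseteq\Aut G$ be countable and nonempty. Sets $\Omega_1,\dots,\Omega_N\subseteq\Gh$ of finite measure form a \emph{wavelet collection of sets}, with respect to $\calD$ and $\calA$, if
$$\{\delta_A\tau_{[s]}\psi_j:1\le j\le N,\ A\in\calA,\ [s]\in G/H\},\qquad\text{where }\hat\psi_j=\one_{\Omega_j},$$
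is an ONB for $L^2(G)$.
\end{definition}

\begin{definition}
Sets $V,V'\subseteq\Gh$ are \emph{$(\tau,\calD)$-congruent} if they have countable measurable partitions $\{V_n\}$, $\{V_n'\}$ such that
$$V_n-\sigma_n=V_n'-\sigma_n'\subseteq K\qquad\text{for some }\sigma_n,\sigma_n'\in\calD .$$
Two sets are $(\tau,\calD)$-congruent \emph{up to null sets} if they become so after each is changed by a null set. A countable family of measurable sets \emph{tiles $\Gh$ up to null sets} if its pairwise intersections and the complement of its union are null.
\end{definition}

\begin{lemma}\label{lem:cong}
A measurable set $\Omega$ is $(\tau,\calD)$-congruent to $K$ up to null sets if and only if $\nu(\Omega)<\infty$ and $P\one_\Omega=1$ a.e. When this holds, $\nu(\Omega)=1$.
\end{lemma}

\begin{proof}
Congruent sets $V,V'$ have equal measure and equal periodizations, since $P\one_V=\sum_n\one_{V_n-\sigma_n}=P\one_{V'}$. This gives necessity.

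Conversely, $\nu(\Omega)=1$ by \eqref{eq:per}. The set $E=\{\beta\in K:P\one_\Omega(\beta)=1\}$ has measure $1$ and is partitioned by the sets $E_\sigma=E\cap(\Omega-\sigma)$, $\sigma\in\calD$, of which only countably many are nonempty. Let $\sigma_0$ be the point of $\calD\cap K$. Then $\bigcup_\sigma(E_\sigma+\sigma)\subseteq\Omega$ and $\bigcup_\sigma(E_\sigma+\sigma_0)\subseteq K$ are congruent, and both have measure $1$.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:ONB}
Let $\calA\subseteq\Aut G$ be countable and nonempty. Measurable sets $\Omega_1,\dots,\Omega_N\subseteq\Gh$ form a wavelet collection of sets if and only if
\begin{itemize}
\item[a.] $\{A^*\Omega_j:A\in\calA,\ 1\le j\le N\}$ tiles $\Gh$ up to null sets, and
\item[b.] every $\Omega_j$ is $(\tau,\calD)$-congruent to $K$ up to null sets.
\end{itemize}
When this holds, $\nu(\Omega_j)=1$ for every $j$, and $\Gh$ is $\sigma$-compact.
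\end{theorem}

\begin{proof}
Either side of the equivalence gives $\nu(\Omega_j)<\infty$. By \eqref{eq:dil}, the Fourier transform of $\delta_A\tau_{[s]}\psi_j$ is $U_A(w_{[s]}\one_{\Omega_j})$. Fix $j$ and $A$. By Lemmas~\ref{lem:basis} and~\ref{lem:cong}, these functions are orthonormal exactly when $\Omega_j$ satisfies \emph{b}; and then $\nu(\Omega_j)=1$ and they form an ONB for $L^2(A^*\Omega_j)$. Hence we have a wavelet collection if and only if \emph{b} holds and $L^2(\Gh)$ is the orthogonal direct sum of the spaces $L^2(A^*\Omega_j)$.

These spaces are mutually orthogonal exactly when the sets $A^*\Omega_j$ have null pairwise intersections. Their closed span is $L^2(X)$, where $X=\bigcup_{A,j}A^*\Omega_j$, and this is $L^2(\Gh)$ if $\Gh\setminus X$ is null. Conversely, if $L^2(X)=L^2(\Gh)$, then $X$ contains almost all of each coset of $K$. Since $X$ meets only countably many cosets, $\Gh/K$ is countable. Thus $\Gh$ is $\sigma$-compact and $\Gh\setminus X$ is null.
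\end{proof}

\section{The construction}

\subsection{The algorithm}\label{ssec:alg}

Let $A_1\in\Aut G$ be expansive, and put $\calA=\{A_1^n:n\in\Z\}$ and $B=A_1^*$. Fix integers $M\ge0$ and $N\ge1$, and set $W=B^MK$, so that $W\subsetneq BW$. The input consists of sets $\Omega_{j,0}$ and maps $T_j$, $1\le j\le N$, subject to three conditions.
\begin{itemize}
\item[(H1)] Each $\Omega_{j,0}\subseteq W$ is measurable and $(\tau,\calD)$-congruent to $K$, and $\bigcup_j\Omega_{j,0}\supseteq B^{-\ell}K$ for some $\ell\ge0$.
\item[(H2)] Each $T_j:W\to BW\setminus W$ is measurable and injective, and
$$\forall\,\gamma\in W,\qquad T_j(\gamma)-\gamma+\theta(\gamma)\in\calD\cap(BW\setminus W).$$
\item[(H3)] If $j\ne k$, then either $T_jW\cap T_kW=\emptyset$, or else $T_j=T_k$ and $\Omega_{j,0}\cap\Omega_{k,0}=\emptyset$.
\end{itemize}

We use the abbreviations
$$E^-=\bigcup_{n\ge1}B^{-n}E,\qquad C_j=\bigcup_{k<j}\Omega_{k,0},\qquad \Ot_m=\bigcup_{j=1}^N\Omega_{j,m},$$
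and note that $E^-\subseteq W$ whenever $E\subseteq BW$. The algorithm of \cite[\S4.1]{BB04} is the recursion
\begin{gather}
\Lambda_{j,1}=\Omega_{j,0}\cap\bigl(C_j\cup\Ot_0^-\bigr),\qquad
\Lambda_{j,m+1}=\Omega_{j,m}\cap\Ot_m^-\quad(m\ge1),\label{eq:cut}\\
\Omega_{j,m+1}=(\Omega_{j,m}\setminus\Lambda_{j,m+1})\cup T_j\Lambda_{j,m+1}\quad(m\ge0),\label{eq:move}
\end{gather}
with output
\begin{equation}\label{eq:out}
\Omega_j=(\Omega_{j,0}\setminus\Lambda_j)\cup T_j\Lambda_j,\qquad\text{where}\quad\Lambda_j=\bigcup_{m\ge1}\Lambda_{j,m}.
\end{equation}

The recursion is well defined. Indeed, suppose $\Omega_{j,m}\subseteq\Omega_{j,0}\cup(BW\setminus W)$ for all $j$, as is true for $m=0$. Then $\Ot_m^-\subseteq W$, so $\Lambda_{j,m+1}\subseteq\Omega_{j,m}\cap W\subseteq\Omega_{j,0}$. Thus $T_j$ can be applied, and the supposition holds for $m+1$. In particular, $\Lambda_j\subseteq\Omega_{j,0}$.

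All of these sets are measurable. To see this, note that the compact set $BW$ contains only finitely many points of $\calD$, and that by (H2) the map $T_j$ is translation by $\sigma-\sigma'$ on the measurable set $(\sigma'+K)\cap T_j^{-1}(\sigma+K)$, for $\sigma,\sigma'\in\calD$. Hence $T_j$ takes measurable sets to measurable sets.

\subsection{Proof that the algorithm works}

The iterates $\Ot_m$ both gain and lose points as $m$ increases. However, whether a point of $\Omega_{j,0}$ is ever moved does not depend on when the reason for moving it appears. This suggests that we ignore the order of the steps and work with
$$S=\bigcup_{m\ge0}\Ot_m .$$

\begin{theorem}\label{thm:main}
Let $G$ be a LCAG with compact open subgroup $H$, let $\calD$ be a set of coset representatives for $\Gh/H^\perp$, and let $A_1\in\Aut G$ be expansive. Assume \textup{(H1)--(H3)}. Then the sets $\Omega_1,\dots,\Omega_N$ of \eqref{eq:out} partition $S\setminus S^-$, and they form a wavelet collection of sets with respect to $\calD$ and $\calA=\{A_1^n:n\in\Z\}$.
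\end{theorem}

\begin{proof}
\emph{i. The output.}
Step \eqref{eq:move} adds the points of $T_j\Lambda_{j,m+1}$ and no others. Hence $S=\Ot_0\cup\bigcup_jT_j\Lambda_j$, which is the union of the sets
$$S_j=(\Omega_{j,0}\setminus C_j)\cup T_j\Lambda_j .$$
The $S_j$ are pairwise disjoint: the sets $\Omega_{j,0}\setminus C_j$ are disjoint subsets of $W$, while the sets $T_j\Lambda_j$ lie outside $W$ and are disjoint by (H3) and injectivity.

Since $S^-=\bigcup_m\Ot_m^-$, \eqref{eq:cut} gives $\Lambda_j\subseteq C_j\cup S^-$. On the other hand, a point of $\Omega_{j,0}\setminus\Lambda_j$ is never removed, so it lies in $\Omega_{j,m}\setminus\Lambda_{j,m+1}$ for every $m\ge0$. By \eqref{eq:cut}, it lies neither in $C_j$ nor in any $\Ot_m^-$. Therefore
\begin{equation}\label{eq:key}
\Lambda_j=\Omega_{j,0}\cap(C_j\cup S^-).
\end{equation}
Because $S^-\subseteq W$ misses $T_j\Lambda_j$, substituting \eqref{eq:key} into \eqref{eq:out} gives $\Omega_j=S_j\setminus S^-$. Thus the $\Omega_j$ partition $S\setminus S^-$.

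\emph{ii. Dilations.}
By the definition of $S^-$, we have $B^n\gamma\in S\setminus S^-$ if and only if $n$ is the largest integer with $B^n\gamma\in S$. Now
$$B^{-\ell}K\subseteq S\subseteq B^{M+1}K .$$
By Lemma~\ref{lem:exp}, the first inclusion shows that every orbit meets $S$. The second shows that if $B^n\gamma\in S$ for arbitrarily large $n$, then $\gamma$ lies in the null set $\bigcap_rB^rK$. So, for almost every $\gamma$, there is exactly one pair $(n,j)$ with $B^n\gamma\in\Omega_j$. This is condition \emph{a} of Theorem~\ref{thm:ONB}.

\emph{iii. Translations.}
By (H2), $T_j(\gamma)\in\eta(\gamma)+\calD$, so $\eta\circ T_j=\eta$ on $W$. The map that equals $T_j$ on $\Lambda_j$ and fixes $\Omega_{j,0}\setminus\Lambda_j$ is therefore a bijection of $\Omega_{j,0}$ onto $\Omega_j$ preserving $\eta$. Hence $P\one_{\Omega_j}=P\one_{\Omega_{j,0}}$. As $\Omega_j\subseteq BW$ has finite measure, (H1) and Lemma~\ref{lem:cong} give condition \emph{b} of Theorem~\ref{thm:ONB}, and the proof is complete.
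\end{proof}

\begin{remark}
a. The inclusion $B^{-\ell}K\subseteq\Ot_0$ was used only to make orbits meet $S$. It can therefore be weakened to the assumption that the dilates $B^n\Ot_0$, $n\in\Z$, cover $\Gh$ up to a null set.

b. Since $B(S^-)=S\cup S^-$, the union of the $\Omega_j$ is $B(S^-)\setminus S^-$. Thus $S^-$ plays the role of the generalized scaling set of \cite{BMM99,BRS01,MSS20}.
\end{remark}

\section{Examples}\label{sec:ex}

The examples in \cite[\S5]{BB04} are computed by induction on the steps of the algorithm. Formula \eqref{eq:key} gives one equation that applies to all of them.

\subsection{The case $W=K$}

Let $M=0$, let $\Omega_{j,0}=K$ for every $j$, and let the maps $T_j$ satisfy (H2) and have disjoint ranges. For $j\ge2$ we have $C_j=K$, so $\Lambda_j=K$ and $\Omega_j=T_jK$. Since $K\subseteq S\subseteq BK$, we have $S^-=B^{-1}S\subseteq K$, and \eqref{eq:key} gives $\Lambda_1=B^{-1}S$. That is,
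\begin{equation}\label{eq:self}
B\Lambda_1=K\cup T_1\Lambda_1\cup T_2K\cup\dots\cup T_NK .
\end{equation}
The union is disjoint, and each $T_j$ preserves measure, being an injective piecewise translation. Hence $|A_1|\,\nu(\Lambda_1)=N+\nu(\Lambda_1)$, so that
$$\nu(\Lambda_1)=\frac{N}{|A_1|-1}.$$

\subsection{Haar/Shannon wavelets}

Take $N=|A_1|-1$ and $T_j(\gamma)=\eta(\gamma)+\sigma_j$, where $\sigma_1,\dots,\sigma_N$ are the points of $\calD\cap(BK\setminus K)$. Then $\nu(\Lambda_1)=1$, and so $\Omega_j=\sigma_j+K$ up to null sets for every $j$. These are the Haar/Shannon sets of \cite[\S5.1]{BB04}.

\subsection{A single wavelet on $\Q_5$}

Take $\Gh=\Q_5$, $K=\Z_5$, and $B\gamma=\gamma/5$, and suppose $0,1/5\in\calD$. Let $N=1$ and $T_1(\gamma)=\gamma+1/5$. Equation \eqref{eq:self} reads
$$\Lambda_1=5\Z_5\cup(1+5\Lambda_1).$$
Thus a $5$-adic integer having some digit other than $1$ lies in $\Lambda_1$ exactly when the first such digit is $0$. This determines $\Lambda_1$ up to a single point, and with it the wavelet set $(\Z_5\setminus\Lambda_1)\cup(\Lambda_1+1/5)$ of \cite[\S5.2]{BB04}.

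\end{document}
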